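# A short proof of the Inagawa–Kurano criterion for symbolic Rees rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak p$ be a three-generated space monomial prime in characteristic zero, one of whose generators defines a negative curve. Inagawa and Kurano proved that the symbolic Rees ring of $\mathfrak p$ is Noetherian if and only if a lattice point condition, called EMU, holds. We give a short, elementary and self-contained proof. The main step subtracts a hypothetical Laurent polynomial from a product of powers of two smaller ones and compares two coefficients of the difference.

## 1. Introduction

Throughout, $K$ is a field of characteristic $0$. Let $a,b,c$ be pairwise coprime positive integers, and give the variables of $P=K[x,y,z]$ the degrees $a,b,c$. Let $\mathfrak p\subset P$ be the prime ideal of the curve $\lambda\mapsto(\lambda^a,\lambda^b,\lambda^c)$. Its symbolic Rees ring is
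$$R_s(\mathfrak p)=\bigoplus_{n\ge0}\mathfrak p^{(n)}T^n\subset P[T].$$
Assume that $\mathfrak p$ is not a complete intersection. By Herzog [Her],
$$\mathfrak p=(x^s-y^{t_1}z^{u_1},\ \ y^t-x^{s_2}z^{u_2},\ \ z^u-x^{s_3}y^{t_3}),$$
where all exponents are positive, $s=s_2+s_3$, $t=t_1+t_3$ and $u=u_1+u_2$. Put
$$\tau=-t/t_3,\qquad \theta=-u_2/u,\qquad \sigma=s_2/s_3,$$
so that $\tau<-1<\theta<0<\sigma$.

Let $\Delta$ be the triangle whose lower side joins $0$ to $Q=(u,\theta u)$, and whose left and right sides have slopes $\sigma$ and $\tau$. For $1\le i\le u$, let $\ell_i$ be the number of lattice points of $\Delta$ with first coordinate $i$. Sort these numbers as $\ell'_1\le\dots\le\ell'_u$. The triangle satisfies **EMU** if $\ell'_i\ge i$ for all $i$.

**Theorem 1** (Inagawa–Kurano [IK, Theorem 1.2]). *Suppose $uc<\sqrt{abc}$. Then $R_s(\mathfrak p)$ is Noetherian if and only if $\Delta$ satisfies EMU.*

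### Previous work

Huneke [Hu] and Cutkosky [Cu] gave general criteria for finite generation. The first non-Noetherian examples for space monomial primes are due to Goto, Nishida and Watanabe [GNW]. The condition EMU is named after Ebina, Matsuura and Uchisawa. Its sufficiency is the easy half of Theorem 1; see [KN, Proposition 4.6] and [He]. Special cases of necessity were proved by González and Karu [GK], by Kurano and Nishida [KN] (for $u\le6$), and by He [He] (for minimal degree at most $9$, with computer assistance). He also conjectured a general statement.

The only complete proof known to me is that of [IK]. It has four stages:

1. Finite generation is converted into triviality of a line bundle on thickenings of the negative curve (§3).
2. The coordinate rings of these thickenings and the transition function are analysed (§§4–5).
3. The triangles violating EMU are classified by a recursive sequence, apart from cases settled by quoting [GK] (§6).
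4. An obstruction is shown to be nonzero using auxiliary weighted projective planes, Pick's formula, [GK] again, and a lattice point bound from [K1] (§7).

Kurano's later extension [K2, Theorem 1.2] refers to the same argument for the EMU criterion.

### What is new

The contribution of this paper is a proof of Theorem 1 that needs none of these four stages and quotes no special case of the theorem. Beyond Herzog's presentation, which is part of the statement, it uses only textbook commutative algebra.

The new argument is in Section 3. A minimal failure of EMU produces two lattice points $A,B$, one on each side of the line $\mathbb RQ$, and two Laurent polynomials $G_A,G_B$. Finite generation produces a Laurent polynomial $F$ supported in some $m\Delta$. Writing $mQ=\gamma A+\delta B$, we read off $\gamma=\delta$ from the difference $G_A^\gamma G_B^\delta-F$. Then $A+B$ is a lattice point strictly between $0$ and $Q$, which is impossible.

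Several ingredients have earlier sources. The function $\pi$, the estimate $\pi(n)\le n$ and the minimal degree $d$ come from [He]. Lemma 3 is a form of the known sufficiency argument. Superadditivity of column heights is used in [IK, §5], and the factor $\gamma-\delta$ appears at the end of [IK, §7]. The idea of comparing with a product was suggested by the polynomial identities of González Anaya, González and Karu [GGK].

## 2. Columns and bad pairs

In Sections 2 and 3, $\tau<\theta<\sigma$ may be any rational numbers such that each of $[\tau,\theta]$ and $[\theta,\sigma]$ contains an integer. We let $u$ be the denominator of $\theta$ in lowest terms, and define $Q$, $\Delta$ and EMU as above.

### Lattice points

*Column $i$* of a subset of $\mathbb Z^2$ is the set of its points with first coordinate $i$. The two lower corners of $\Delta$ give additive monoids
$$S=\{(i,j)\in\mathbb Z^2: i\ge0,\ \theta i\le j\le\sigma i\},$$
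$$S'=\{(-i,j)\in\mathbb Z^2: i\ge0,\ -\theta i\le j\le-\tau i\},$$
and $m\Delta\cap\mathbb Z^2=S\cap(mQ+S')$. Column $i$ of $S$ has $\alpha_i+1$ points and column $-i$ of $S'$ has $\beta_i+1$ points, where
$$\alpha_i=\lfloor\sigma i\rfloor+\lfloor-\theta i\rfloor,\qquad \beta_i=\lfloor-\tau i\rfloor+\lfloor\theta i\rfloor. \tag{1}$$
The floor function is superadditive, so
$$\alpha_{i+j}\ge\alpha_i+\alpha_j,\qquad\beta_{i+j}\ge\beta_i+\beta_j. \tag{2}$$
We have $\alpha_0=\beta_0=0$ and $\alpha_1,\beta_1\ge0$. Both sequences are therefore nondecreasing, and both are unbounded.

Call a pair $(i,j)$ of nonnegative integers **bad** if
$$\alpha_i<i+j\quad\text{and}\quad\beta_j<i+j.$$
Its *size* is $i+j$, which is necessarily positive. For $n\ge1$ put
$$\pi(n)=\#\{i\ge1:\alpha_i<n\}+\#\{j\ge1:\beta_j<n\}.$$
By monotonicity, a bad pair of size $n$ exists if and only if $\pi(n)\ge n$.

For a lattice point $C=(N,h)$ with $N\ge1$, put
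$$\Omega_C=\{0,C\}\cup\{(i,j)\in S\cap(C+S'):0<i<N\}.$$
Call $C$ **aligned** if
$$\lceil\theta i\rceil+\lfloor\theta(N-i)\rfloor=h\qquad(0<i<N).$$
This says that column $i$ of $S$ and column $i$ of $C+S'$ have the same lowest point. In that case column $i$ of $\Omega_C$ consists of $1+\min(\alpha_i,\beta_{N-i})$ consecutive points, for $0\le i\le N$. Monotonicity gives:

> $(*)$ If $C$ is aligned and $n\ge1$, the columns of $\Omega_C$ with more than $n$ points are consecutive, and there are $\max(0,\,N-1-\pi(n))$ of them.

Every $mQ$ is aligned, and $\Omega_{mQ}=m\Delta\cap\mathbb Z^2$. Since all $\ell_i\ge1$, EMU says that at least $u-n$ of the $\ell_i$ exceed $n$, for each $1\le n<u$. By $(*)$, this means $\pi(n)<n$ for $1\le n<u$. Thus
$$\text{EMU holds}\iff\text{there is no bad pair of size less than }u. \tag{3}$$

### Laurent polynomials

Let $L=K[v^{\pm1},w^{\pm1}]$ and $\mathfrak m=(1+v,\,1-w)$. Working at the point $(-1,1)$ rather than $(1,1)$ avoids signs. Write $X^{(i,j)}=v^iw^j$. For $H\in L$ write $H=\sum_i H_i(w)v^i$, and call $H_i$ the $i$-th *column* of $H$.

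For $C=(N,h)$ with $N\ge1$, we say that $F\in L$ has **type $C$** if
$$F\in\mathfrak m^N\qquad\text{and}\qquad F=1+F_1(w)v+\dots+F_{N-1}(w)v^{N-1}+X^C.$$
Types add under multiplication.

**Lemma 2.** *Let $i,j\ge0$ and $i+j\le N$. Suppose that $H\in\mathfrak m^N$ and that $H_k=0$ unless $i\le k\le N-j$. Then $H=(1-w)^{i+j}H^*$ for some $H^*\in L$, and*
$$H^*_i(1)=H^*_{N-j}(1).$$

*Proof.* Put $e=N-i-j$ and write $v^{-i}H=\sum_{k=0}^{e}h_k(w)(1+v)^k$. This lies in $\mathfrak m^N$, so its Taylor expansion in $1+v$ and $1-w$ shows that $(1-w)^{N-k}$ divides $h_k$. Hence $H^*=H/(1-w)^{i+j}$ lies in $L$, and $H^*(v,1)$ is a scalar multiple of $v^i(1+v)^e$. ∎

**Lemma 3.** *Let $C=(N,h)$ be aligned and let $1\le M\le N$. Suppose that $\pi(n)<n+N-M$ for $1\le n<M$. Then some $F\in\mathfrak m^M$ with constant term $1$ is supported in $\Omega_C$. If $M=N$, then $F$ has type $C$.*

*Proof.* Let $V$ be the space of Laurent polynomials supported in $\Omega_C\setminus\{0\}$, and put $I_n=(1-w)^nL+\mathfrak m^M$. Fix $0\le n<M$. The quotient $I_n/I_{n+1}$ is generated by $(1-w)^n$ as a module over
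$$L/(1-w,\,(1+v)^{M-n}).$$
This ring is spanned over $K$ by any $M-n$ consecutive powers of $v$.

The set $\Omega_C\setminus\{0\}$ has at least $M-n$ consecutive columns with more than $n$ points. This is clear for $n=0$ and follows from $(*)$ for $n\ge1$. Each such column $i$ supports an element $v^iw^j(1-w)^n\in V$. Hence $I_n\subset V+I_{n+1}$.

It follows that $1\in I_0\subset V+I_M=V+\mathfrak m^M$, which gives $F$. If $M=N$, then Lemma 2 with $i=j=0$ shows that the coefficient of $X^C$ in $F$ is $1$. ∎

## 3. The main argument

**Theorem 4.** *The following are equivalent.*

1. *$\Delta$ satisfies EMU.*
2. *Some polynomial of type $Q$ is supported in $\Delta$.*
3. *For some $m\ge1$, some polynomial of type $mQ$ is supported in $m\Delta$.*

*Proof.* The implication $1\Rightarrow2$ follows from (3) and Lemma 3, and $2\Rightarrow3$ is trivial.

For $3\Rightarrow1$, let $F$ have type $mQ$ and support in $m\Delta$, and write $N=mu$. Suppose that EMU fails. Choose a bad pair $(p,q)$ of minimal size $d=p+q$. By (3), $d<u$.

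**Step 0: the case $d=1$.** Here $\alpha_1=0$ or $\beta_1=0$, and $N\ge u\ge2$.

If $\alpha_1=0$, put $k=\lceil\theta\rceil$ and $H=(1+vw^k)^N-F\in\mathfrak m^N$. As $H_0=0$, Lemma 2 shows that $1-w$ divides $H$. The column $H_1$ is a scalar multiple of $w^k$, so it vanishes. By Lemma 2 again, $(1-w)^2$ divides $H_N=w^{kN}-w^{\theta N}$. Differentiating at $w=1$ gives $\theta=k$, contrary to $u\ge2$.

If $\beta_1=0$, put $k=\lfloor\theta\rfloor$ and $H=(1+vw^k)^N-w^{(k-\theta)N}F$. In the same way $H_N=H_{N-1}=0$, so $(1-w)^2$ divides $H_0=1-w^{(k-\theta)N}$. Again $\theta=k$, a contradiction.

From now on $d\ge2$, so $\alpha_1,\beta_1\ge1$. By (2), $\alpha_i\ge i$ and $\beta_i\ge i$ for all $i$. In particular $p,q\ge1$.

**Step 1: two aligned points.** We claim that
$$\alpha_i+\alpha_{p-i}=\alpha_p\quad(0<i<p),\qquad \beta_i+\beta_{q-i}=\beta_q\quad(0<i<q). \tag{4}$$
Suppose that $p=i+i'$ with $i,i'>0$ and $\alpha_i+\alpha_{i'}<\alpha_p$. Then $\alpha_i+\alpha_{i'}\le d-2$, so the positive integers $\alpha_i-i+1$ and $\alpha_{i'}-i'+1$ have sum at most $q$. We can therefore write $q=j+j'$ with $j,j'>0$ and
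$$\alpha_i<i+j,\qquad\alpha_{i'}<i'+j'.$$
By minimality of $d$, neither $(i,j)$ nor $(i',j')$ is bad. So $\beta_j\ge i+j$ and $\beta_{j'}\ge i'+j'$. Then (2) gives $\beta_q\ge d$, although $(p,q)$ is bad. This proves the first half of (4). The second follows by exchanging $(\alpha,p)$ and $(\beta,q)$.

Each summand in (1) is superadditive, so (4) forces
$$\lceil\theta i\rceil+\lceil\theta(p-i)\rceil=\lceil\theta p\rceil\quad(0<i<p),$$
$$\lfloor\theta i\rfloor+\lfloor\theta(q-i)\rfloor=\lfloor\theta q\rfloor\quad(0<i<q).$$
Since $\lceil\theta k\rceil=\lfloor\theta k\rfloor+1$ for $0<k<u$, these identities say that
$$A=(p,\lfloor\theta p\rfloor)\qquad\text{and}\qquad B=(q,\lceil\theta q\rceil)$$
are aligned.

**Step 2: a second polynomial of type $mQ$.** By minimality, $\pi(n)<n$ for $1\le n<d$. So Lemma 3 gives polynomials $G_A,G_B$ of types $A,B$, supported in $\Omega_A,\Omega_B$.

We have $B\in S$ and $-A\in S'$. The point $A$ lies immediately below column $p$ of $S$, and $-B$ lies immediately below column $-q$ of $S'$. In terms of the monoid rings $K[S],K[S']\subset L$, we therefore have
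$$\begin{aligned}G_A&\in X^A+K[S],& G_B&\in K[S],\\ X^{-A}G_A&\in K[S'],& X^{-B}G_B&\in X^{-B}+K[S'].\end{aligned} \tag{5}$$

The points $A$ and $B$ have positive first coordinates and lie strictly on opposite sides of $\mathbb RQ$. Hence
$$mQ=\gamma A+\delta B$$
with positive rational numbers $\gamma,\delta$. Replacing $F$ by a power, and $m,N$ by the corresponding multiples, we may assume that $\gamma$ and $\delta$ are integers. Put
$$H=G_A^{\gamma}G_B^{\delta}-F.$$
Both terms have type $mQ$. So $H\in\mathfrak m^N$, and $H_k=0$ unless $0<k<N$.

Now expand the product by the binomial theorem, using (5). The four polynomials in (5) have zeroth column $1$, while $F\in K[S]$ and $X^{-mQ}F\in K[S']$. We obtain
$$\begin{aligned}H&\in\gamma X^A+K[S]+v^{p+1}K[w^{\pm1}][v],\\ X^{-mQ}H&\in\delta X^{-B}+K[S']+v^{-q-1}K[w^{\pm1}][v^{-1}].\end{aligned}$$
Define the *breadth* of a nonzero Laurent polynomial in $w$ as its highest exponent minus its lowest. A nonzero multiple of $(1-w)^n$ has breadth at least $n$. Since $\gamma,\delta\ne0$ in $K$, the last display gives the following.

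**(a)** For $0<k<p$, the column $H_k$ is zero or has breadth at most $\alpha_k$. The column $H_p$ is nonzero, its lowest term has coefficient $\gamma$, and its breadth is at most $\alpha_p+1\le d$.

**(b)** For $0<k<q$, the column $H_{N-k}$ is zero or has breadth at most $\beta_k$. The column $H_{N-q}$ is nonzero, its lowest term has coefficient $\delta$, and its breadth is at most $\beta_q+1\le d$.

**Step 3: comparing the two ends.** Let $H_i$ and $H_{N-j}$ be the first and last nonzero columns of $H$. Then $1\le i\le p$ and $1\le j\le q$. By Lemma 2, $(1-w)^{i+j}$ divides $H$.

Suppose that $e=d-i-j$ is positive. If $i<p$, then (a) gives $\alpha_i\ge i+j$, so
$$\alpha_{p-i}\le\alpha_p-\alpha_i<e.$$
If $i=p$, then $\alpha_{p-i}=0<e$ as well. Likewise (b) gives $\beta_{q-j}<e$. Thus $(p-i,q-j)$ is a bad pair of size $e<d$, which is impossible.

So $(i,j)=(p,q)$ and $H=(1-w)^dH^*$. By (a) and (b), the columns $H^*_p$ and $H^*_{N-q}$ are single terms, with coefficients $\gamma$ and $\delta$. Lemma 2 now gives $\gamma=\delta$ in $K$, and hence in $\mathbb Z$.

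Therefore the lattice point $A+B$ lies on $\mathbb RQ$, so $\theta d\in\mathbb Z$. This contradicts $0<d<u$. ∎

**Example.** For $(a,b,c)=(17,503,169)$, the example in [IK, §1], we have $(\tau,\theta,\sigma)=(-3,-4/7,49/40)$. Starting from index $1$, the sequences are $\alpha=1,3,4,6,\dots$ and $\beta=2,4,7,\dots$. The minimal bad pair is $(3,2)$, so $A=(3,-2)$ and $B=(2,-1)$. One can take
$$G_A=1+(5-2w)v+(3w^{-1}+1-w)v^2+w^{-2}v^3,\qquad G_B=1+(3-w)v+w^{-1}v^2.$$
Here $Q=(7,-4)=A+2B$, so $(\gamma,\delta)=(m,2m)$, whereas Step 3 requires $\gamma=\delta$.

## 4. Proof of Theorem 1

We return to the setting of Section 1. It remains to translate finite generation into the language of Theorem 4. This translation is known (see [Hu], [Cu], [GK], [KN]), and we include a direct proof.

### The dictionary

Put
$$P'=P[1/xyz],\qquad v=-x^{s_2}y^{-t}z^{u_2},\qquad w=x^{-s_3}y^{-t_3}z^{u}.$$
Up to units of $P'$, the three generators of $\mathfrak p$ are $v+w$, $1+v$ and $1-w$. So $\mathfrak pP'=(1+v,1-w)P'$. Hence $P'/\mathfrak pP'$ is the group algebra of $\mathbb Z^3/\Lambda$, where $\Lambda$ is spanned by the exponent vectors of $v$ and $w$.

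Every Laurent monomial in $x,y,z$ of degree $0$ is congruent to $1$ modulo $\mathfrak pP'$. So $\Lambda$ is the whole lattice orthogonal to $(a,b,c)$. The cross product of its two basis vectors is therefore $\pm(a,b,c)$, which gives
$$a=tu-t_3u_2,\qquad b=s_2u+s_3u_2. \tag{6}$$
In particular $\gcd(u,u_2)=1$. Thus $u$ is the denominator of $\theta$, and Sections 2 and 3 apply.

Moreover $P'=L[\zeta^{\pm1}]$, where $\zeta$ is any Laurent monomial of degree $1$. The ideals $\mathfrak m^nP'$ are primary for $n\ge1$, so $\mathfrak p^{(n)}=P\cap\mathfrak m^nP'$. Finally, by (6), the monomial
$$y^{ma}v^iw^j=\pm\, x^{s_2i-s_3j}\,y^{ma-ti-t_3j}\,z^{u_2i+uj}$$
lies in $P$ exactly when $(i,j)\in m\Delta$. Thus the part of $\mathfrak p^{(n)}$ of degree $mab$ is
$$[\mathfrak p^{(n)}]_{mab}=\{y^{ma}F:\ F\in\mathfrak m^n\text{ is supported in }m\Delta\}. \tag{7}$$

### Noetherian implies EMU

By (6), the relation $uc=s_3a+t_3b$ and the hypothesis $uc<\sqrt{abc}$,
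$$\frac1{\sigma-\theta}+\frac1{\theta-\tau}=\frac{us_3}{b}+\frac{ut_3}{a}=\frac{u^2c}{ab}<1.$$
By (1), $\alpha_i<n$ implies $i<(n+1)/(\sigma-\theta)$, and $\beta_j<n$ implies $j<(n+1)/(\theta-\tau)$. Hence $\pi(n)<n+1$ for all $n\ge1$.

Apply Lemma 3 with $C=mQ$ and $M=mu-1$. By (7), for every $m\ge1$ the ideal $\mathfrak p^{(mu-1)}$ contains a homogeneous element in which $y^{ma}$ occurs.

Suppose that $R_s(\mathfrak p)$ is Noetherian. Then it is generated over $P$ by finitely many elements $\eta T^n$ with $n\ge1$ and $\eta$ homogeneous. Set $x=z=0$. Each generator becomes zero or a nonzero scalar multiple of a monomial $y^eT^n$. The image of $R_s(\mathfrak p)$ contains $y^{ma}T^{mu-1}$ for every $m$. So the least ratio $e/n$ among the surviving generators is at most $ma/(mu-1)$ for every $m$, and hence at most $a/u$.

For a generator $\eta T^n$ attaining this least ratio, the element $y^{na-eu}\eta^u$ lies in $[\mathfrak p^{(nu)}]_{nab}$ and involves $y^{na}$. By (7), it is a scalar multiple of $y^{na}F$, where $F\in\mathfrak m^{nu}$ is supported in $n\Delta$ and has constant term $1$. By Lemma 2 with $i=j=0$, $F$ has type $nQ$. Theorem 4 shows that EMU holds.

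### EMU implies Noetherian

The following argument is a special case of Huneke's criterion [Hu]. By Theorem 4 there is a polynomial $F$ of type $Q$ supported in $\Delta$. Put
$$\xi=z^u-x^{s_3}y^{t_3},\qquad \eta=y^aF\in\mathfrak p^{(u)}.$$
The homogeneous polynomial $\eta$ involves both $y^a$ and $y^aX^Q=\pm x^b$.

A prime containing $\xi$ and $xyz$ contains $z$ and one of $x,y$. If it also contains $\eta$, then it contains all three variables. So for $k\ge1$ the sequence $\xi,\eta^k,xyz$ is a homogeneous system of parameters of $P$, and hence a regular sequence. It follows that $(\xi,\eta^k)P=P\cap(\xi,\eta^k)P'$.

Since $F$ has type $Q$, we have $F(v,1)=(1+v)^u$. Therefore
$$(\xi,\eta^k)P'=(1-w,\,(1+v)^{ku})P'\supset\mathfrak m^{ku}P',$$
and so
$$\mathfrak p^{(ku)}\subset(\xi,\eta^k)P. \tag{8}$$

Let $\bar R$ be the image of $R_s(\mathfrak p)$ in $(P/\xi P)[T]$, and let $E=(P/\xi P)[\eta T^u]$. By (8),
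$$E\subset\bar R\subset E+ET+\dots+ET^{u-1}.$$
As $E$ is Noetherian, $\bar R$ is a finite $E$-module, and hence a finitely generated $P$-algebra.

Finally, $1-w$ has order exactly $1$ at $\mathfrak m$, so $\mathfrak p^{(n)}\cap\xi P=\xi\,\mathfrak p^{(n-1)}$ for $n\ge1$. By induction on the degree in $T$, the $P$-algebra $R_s(\mathfrak p)$ is generated by $\xi T$ and homogeneous lifts of finitely many homogeneous generators of $\bar R$. It is therefore Noetherian. This completes the proof of Theorem 1. ∎
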